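\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Simple Bound of $6/5$ on the Integrality Gap\\ of the Subtour LP for the 1,2-TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the subtour LP for the traveling salesman problem with edge costs
1 and 2. Qian, Schalekamp, Williamson and van Zuylen proved that its
integrality gap is at most $5/4$, and at most $26/21$ on instances with $n$
nodes and LP value less than $n+1/2$. We give a short, self-contained proof of
their theorem. We partition the nodes into as few paths and cycles of cost 1
edges as possible, each with at least three nodes, and use the LP solution to
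count the parts. A direct count gives $5/4$. A finer count gives $6/5$ for all
instances, which improves both of the earlier bounds.
\end{abstract}

\section{Introduction}

In the symmetric traveling salesman problem (TSP) we are given a complete graph
$(V,E)$ on $n\ge3$ nodes with edge costs $c(e)$, and we look for a cheapest
tour, that is, a cycle through all the nodes. The standard lower bound on its
cost is the \emph{subtour LP} of Dantzig, Fulkerson and Johnson~\cite{DFJ}.
Write $\delta(S)$ for the set of edges between $S$ and $V\setminus S$, and
$x(F)$ for $\sum_{e\in F}x(e)$. The LP is
\begin{align}
\text{Min}\quad & \sum_{e\in E}c(e)x(e) \notag\\
\text{subject to:}\quad & x(\delta(v))=2, && \forall v\in V, \label{degree}\\
& x(\delta(S))\ge2, && \forall S:\ \emptyset\ne S\subsetneq V, \label{subtour}\\
& 0\le x(e)\le1, && \forall e\in E. \label{bounds}
\end{align}
(The constraints~\eqref{subtour} in which $S$ or its complement has at most two
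nodes follow from the others and are often left out.) The \emph{integrality
gap} is the supremum of the ratio of the optimal tour cost to the LP value. For
metric costs it is conjectured to be $\frac43$. Wolsey~\cite{Wolsey} proved an
upper bound of $\frac32$, which Karlin, Klein and Oveis Gharan~\cite{KKO}
lowered by a small constant.

Our subject is the 1,2-TSP, in which every edge costs 1 or 2. Papadimitriou and
Yannakakis~\cite{PY} gave a $\frac76$-approximation algorithm for it, and
Berman and Karpinski~\cite{BK} an $\frac87$-approximation algorithm. These
guarantees are relative to the optimal tour, so they do not bound the
integrality gap. The gap is at least $\frac{10}9$~\cite{Williamson}, and Qian,
Schalekamp, Williamson and van Zuylen~\cite{QSWZ} conjecture that this is its
true value. Their main theorem \cite[Theorem~4.4]{QSWZ} states that the gap is
at most $\frac54$, and at most $\frac{26}{21}$ on instances whose LP value is
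less than $n+\frac12$.

The proof of Qian et al.\ has several stages. It brings a fractional 2-matching
into a canonical form and rounds it to a 2-matching within a factor
$\frac{10}9$. It then patches the cycles together with the algorithm
of~\cite{PY}, whose analysis has to be refined and related to the LP through a
dual solution built from a bipartite vertex cover. Finally it balances the
losses from rounding and patching. Mnich and M\"omke~\cite{MM} took a different
route, using local search along alternating paths and an auxiliary linear
program for the accounting. They obtain $\frac54$ relative to the LP value
rounded up to an integer, and better ratios for half-integral and for subcubic
solutions. We know of no earlier bound below $\frac54$ for all instances.

We give a simpler proof of the theorem of Qian et al., and in fact show that
the gap is at most $\frac65<\frac{26}{21}$ on every instance. We work with
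partitions of the nodes into paths and cycles that have \emph{at least three
nodes each}. One such partition is easy to read off a fractional 2-matching,
and we need no estimate of its quality. In a partition with the fewest parts,
summing the subtour constraints already gives $\frac54$. Two local exchanges
and one charging rule then give $\frac65$. The proof uses no matching theorem,
LP duality or patching algorithm.

Several ingredients come from earlier work, although we prove everything that
we use. Lemma~\ref{lem:reduce} is the reduction of
\cite[Lemma~4.2]{QSWZ}, and that paper also builds paths by adding half-valued
edges to the edges of value 1. Minimizing the number of components and then
maximizing the number of cycles is the approach of~\cite{BK,MM}, and Mnich and
M\"omke already distribute charge according to LP values. The exchanges in
Lemma~\ref{lem:exchange} are standard ones, related to P\'osa's
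rotations~\cite{Posa}. Feige and Fuchs~\cite{FF} combine such exchanges with
the same extremal choice and a charging argument to partition regular graphs
into few paths. What we add is the restriction to parts with at least three
nodes, which removes the need for long alternating paths, and a way of charging
to the edges of the paths.

Section~\ref{sec:prelim} constructs the partition and derives the bound
$\frac54$. Section~\ref{sec:main} proves the bound $\frac65$, and
Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries and a bound of $\frac54$}\label{sec:prelim}

Fix an instance of the 1,2-TSP and a feasible solution $x$ of the subtour LP.
Let $G$ be the graph on $V$ formed by the edges of cost 1; the word
\emph{adjacent} always refers to $G$. Let $\eps$ be the total $x$-value of the
edges of cost 2. Since $x(E)=n$, the cost of $x$ is $n+\eps$.

\begin{lemma}[Qian et al.~\cite{QSWZ}]\label{lem:reduce}
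To prove that the integrality gap is at most $\alpha$, it suffices to find a
tour of cost at most $\alpha(n+\eps)$ whenever $\eps<1$.
\end{lemma}

\begin{proof}
If $\eps\ge1$, choose $w$ with $0\le w\le x$ and $w(E)=1$, supported on edges
of cost 2. Add a node $z$, joined to every node by an edge of cost 1. Set
$x'(e)=x(e)-w(e)$ for $e\in E$ and $x'(zv)=w(\delta(v))\le 1$ for $v\in V$.
All degrees under $x'$ equal 2, and $x'(\delta(S))\ge x(\delta(S))$ for
$S\subsetneq V$, so $x'$ is feasible. It has the same cost as $x$ on one more
node, so $\eps$ has dropped by 1. Skipping $z$ turns any tour of the new
instance into a tour of the old one that costs no more. Repeat until $\eps<1$.
\end{proof}

From now on we assume that $\eps<1$. A \emph{cover} is a spanning subgraph of
$G$ in which every component is a path or a cycle with at least three nodes.

\begin{lemma}\label{lem:cover}
A cover exists.\footnote{This also follows from the theorem of Bazgan et
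al.~\cite{BHLW} that a 1-tough graph on at least three nodes can be partitioned
into paths with at least three nodes, since $\eps<1$ makes $G$ 1-tough. We do
not use that theorem.}
\end{lemma}

\begin{proof}
Let $y$ be a cheapest extreme point of the fractional 2-matching polytope,
which is defined by \eqref{degree} and \eqref{bounds}. We recall its
structure~\cite{Balinski}. No node meets exactly one fractional edge, and the
incidence vectors of the fractional edges are linearly independent, so these
edges form node-disjoint odd cycles. Consecutive values on such a cycle sum to
1, so they all equal $\frac12$. The edges of value 1 then form cycles and
paths, and the ends of these paths are exactly the nodes of the fractional
cycles. Call the two ends of such a path \emph{partners}. Since $y$ costs at
most $n+\eps<n+1$, its support contains at most one edge of cost 2, and any
such edge is fractional.

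We choose a \emph{root} on each fractional cycle, one cycle at a time. If there
is an edge of cost 2 in the support, the first root is one of its endpoints.
Whenever the partner of the latest root lies on a cycle that has no root yet,
we treat that cycle next and choose a node other than this partner. All other
choices are arbitrary. As a result, no two roots are partners.

Now take all edges of value 1, and from each fractional cycle take the edges
that perfectly match its nodes other than the root. This is a subgraph of $G$
in which the roots have degree 1 and all other nodes have degree 2. No
component is a single edge, because no two roots are partners. Hence it is a
cover.
\end{proof}

Let $M$ be a cover with the fewest components and, subject to this, the most
cycles. Let it have $p$ paths and $r$ cycles. Deleting an edge from each cycle
and linking the resulting $p+r$ paths by edges of cost at most 2 gives a tour
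of cost at most
\begin{equation}\label{eq:tour}
n+p+r.
\end{equation}
If $M$ is a single cycle, it is itself a tour of cost $n$ and there is nothing
to prove. So we assume that it is not; then \eqref{subtour} applies to the node
set of every cycle of $M$.

Call a node \emph{outer} if it is an end of a path of $M$ or lies on a cycle of
$M$, and \emph{inner} otherwise. If $s$ is outer, its component has a spanning
path that starts at $s$. We denote such a path by $R_s$.

\begin{lemma}\label{lem:outer}
Outer nodes in different components of $M$ are not adjacent, and neither are
the two ends of a path of $M$.
\end{lemma}

\begin{proof}
An edge $st$ of the first kind would join $R_s$ and $R_t$ into one path. An
edge of the second kind would turn a path into a cycle. Both contradict the
choice of $M$.
\end{proof}

This is already enough for the general bound of~\cite{QSWZ}. The next theorem
is not needed later, but it shows the counting in its simplest form.

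\begin{theorem}\label{thm:54}
For the 1,2-TSP, the subtour LP has integrality gap at most $\frac54$.
\end{theorem}

\begin{proof}
Let $m$ be the number of inner nodes. Sum \eqref{subtour} over the $2p$ ends of
paths, taken as singletons, and the node sets of the $r$ cycles. Edges of cost
2 contribute at most $2\eps$. By Lemma~\ref{lem:outer}, an edge of cost 1 that
leaves one of these sets ends at an inner node, so such edges contribute at
most $2m$. Hence $2p+r\le m+\eps$, and
\[
n\ \ge\ m+2p+3r\ \ge\ 4(p+r)-\eps .
\]
By \eqref{eq:tour}, there is a tour of cost at most
$n+\frac14(n+\eps)\le\frac54(n+\eps)$.
\end{proof}

\section{An upper bound of $\frac65$ on the integrality gap}\label{sec:main}

The count above lets every inner node absorb two units of $x$-value. We now
show that a path can absorb, on average, only one unit per edge. The reason is
that two consecutive inner nodes can rarely both have outer neighbors.

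\begin{lemma}\label{lem:exchange}
Let $P=v_1\dots v_k$ be a path of $M$, and let $v_i$ and $v_{i+1}$ be inner.
Suppose that $v_i$ is adjacent to an outer node $s\ne v_1$, and that $v_{i+1}$
is adjacent to an outer node $t\ne v_k$.
\begin{enumerate}
\item[(a)] If $s\ne t$, then $s$ and $t$ lie on a common cycle of $M$ with at
least four nodes.
\item[(b)] If $s=t$ is an end of a path $Q$ of $M$, then its neighbor $s'$ on
$Q$ is not adjacent to any outer node outside $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. In each case below, deleting $v_iv_{i+1}$ and adding $sv_i$
and $tv_{i+1}$ leads to a better cover than $M$.
\begin{itemize}
\item If both $s$ and $t$ lie on $P$, then $s=v_k$ and $t=v_1$, and $P$ becomes
a cycle.
\item If exactly one of them lies on $P$, say $s=v_k$ by symmetry, then the
path $v_1\dots v_i\,v_k\dots v_{i+1}R_t$ replaces two components.
\item If they lie in two different components other than $P$, then the paths
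$v_1\dots v_iR_s$ and $v_k\dots v_{i+1}R_t$ replace three components.
\item If they lie in the same component other than $P$, then it is a path or a
triangle, so it has a spanning path from $s$ to $t$. Inserting this path
between $v_i$ and $v_{i+1}$ merges two components.
\end{itemize}
Each new component contains all nodes of an old one, and so has at least three
nodes.

(b) We have $Q\ne P$, since $s\notin\{v_1,v_k\}$. Suppose that $s'$ is adjacent
to an outer node $u$ outside $Q$. Remove $s$ from $Q$ and insert it between
$v_i$ and $v_{i+1}$. This does not change the ends of $P$, so the component of
$u$ still has a spanning path starting at $u$. Joining that path to $Q-s$ by
the edge $us'$ gives a cover with fewer components than $M$.
\end{proof}

We now define the charging rule, which has two steps.

\medskip\noindent\emph{Step 1: outer nodes send charge.}
Each end $s$ of a path sends $x(sv)$ to every node $v\ne s$, for a total of 2.
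If $C$ is the node set of a cycle of $M$ and $|C|\le4$, each $s\in C$ sends
\[
\frac{5-|C|}{x(\delta(C))}\;x(sv)
\]
to every node $v\notin C$, so that the cycle sends $5-|C|$ in total. Longer
cycles send nothing. By \eqref{subtour}, no node $s$ sends more than $x(sv)$ to
a node $v$.

A single node $s$ of a triangle $C$ sends at most 1. Indeed, if
$d=\sum_{v\notin C}x(sv)$, then
\[
2\ \le\ x(\delta(C\setminus\{s\}))\ =\ \bigl(x(\delta(C))-d\bigr)+(2-d),
\]
and hence $2d/x(\delta(C))\le1$.

We discard the charge sent along edges of cost 2, which is at most $2\eps$. By
Lemma~\ref{lem:outer}, all remaining charge arrives at inner nodes.

\medskip\noindent\emph{Step 2: inner nodes place the charge on edges.}
An inner node $v_i$ of a path $v_1\dots v_k$ receives at most 2 in total, by
\eqref{degree}, and at most 1 from each of $v_1$ and $v_k$, by \eqref{bounds}.
It places the charge from $v_1$ on the edge $v_{i-1}v_i$ and the charge from
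$v_k$ on the edge $v_iv_{i+1}$. It divides the rest between these two edges so
that, altogether, it places at most 1 on each. The \emph{load} of an edge is
the total charge placed on it by its two endpoints.

\begin{lemma}\label{lem:load}
The total load is at most the number of edges on the paths of $M$.
\end{lemma}

\begin{proof}
Call an edge \emph{heavy} if its load exceeds 1, and let $e=v_iv_{i+1}$ be a
heavy edge of a path $v_1\dots v_k$. Both endpoints place positive charge on
$e$, so both are inner. The charge that $v_i$ places on $e$ does not come from
$v_1$, and the charge that $v_{i+1}$ places on $e$ does not come from $v_k$.
Thus Lemma~\ref{lem:exchange} applies whenever $s$ contributes to $e$ through
$v_i$ and $t$ contributes to $e$ through $v_{i+1}$.

By part~(a), the whole load of $e$ comes either from a single cycle with at
least four nodes or from a single node $s$. Such a cycle sends at most 1, and
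so does a node of a triangle. Hence the whole load comes from an end $s$ of a
path $Q$. By part~(b), the neighbor $s'$ of $s$ on $Q$ receives charge only
from the two ends of $Q$, and by Step~2 it does not place the charge from the
other end on $ss'$. So the edges $e$ and $ss'$ carry only charge sent by $s$,
and their loads sum to at most 2.

Pair each heavy edge $e$ with its edge $ss'$, which is not heavy. These pairs
are disjoint: $ss'$ determines $s$ as its only outer endpoint, and $s$, which
sends 2, cannot supply two heavy edges. Each pair has load at most 2, and each
unpaired edge has load at most 1.
\end{proof}

\begin{theorem}\label{thm:65}
Every instance of the 1,2-TSP has a tour of cost at most $\frac65$ times the
value of the subtour LP. In particular, the bounds $\frac54$ and
$\frac{26}{21}$ of Qian et al.\ both hold for all instances.
\end{theorem}

\begin{proof}
Let $n_c$ be the number of nodes on the cycles of $M$. In Step~1 the paths send
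$4p$. Each cycle $C$ sends at least $5-|C|$, so the cycles send at least
$5r-n_c$. At most $2\eps$ is discarded, and the rest is placed on the $n-n_c-p$
edges of the paths. Lemma~\ref{lem:load} gives
\[
4p+5r-n_c-2\eps\ \le\ n-n_c-p,
\]
that is, $5(p+r)\le n+2\eps$. By \eqref{eq:tour}, there is a tour of cost at
most $n+\frac15(n+2\eps)\le\frac65(n+\eps)$, and Lemma~\ref{lem:reduce}
completes the proof.
\end{proof}

\begin{remark}
The tour can be found in polynomial time. Lemmas~\ref{lem:reduce}
and~\ref{lem:cover} are constructive, and we used only that $M$ admits none of
the improvements in Lemmas~\ref{lem:outer} and~\ref{lem:exchange}. Each of
these can be found by trying a bounded number of nodes in all possible ways,
and each decreases $3p+2r$, which is at most $n$ for any cover.
\end{remark}

\section{Conclusions and open questions}\label{sec:conc}

The integrality gap of the subtour LP for the 1,2-TSP lies between
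$\frac{10}9$ and $\frac65$, and the conjecture of~\cite{QSWZ} that it equals
$\frac{10}9$ is not settled here. Our count credits each component with five
nodes. For a triangle these are its own three nodes and the two units on its
cut, so a better ratio would need an additional argument for triangles. Mnich
and M\"omke~\cite{MM} reach $\frac76$ for half-integral solutions of their
strengthened LP. It would be interesting to know whether longer exchanges,
applied to covers, give $\frac76$ for all instances.

\end{document}
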